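\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\ZZ{\mathbb{Z}}\def\T{\mathbb{T}}
\def\E{\mathbb{E}}\def\XX{\mathbb{X}}\def\m{\mathfrak{M}}
\def\fF{\mathfrak{F}}\def\fB{\mathfrak{B}}
\def\cL{\mathcal{L}}\def\cD{\mathcal{D}}\def\cR{\mathcal{R}}
\def\cC{\mathcal{C}}\def\cJ{\mathcal{J}}\def\cZ{\mathcal{Z}}
\def\ud{\,\mathrm{d}}\def\diag{\operatorname{diag}}

\title[Sharp conditions for the extrapolation of periodic multipliers]{Sharp Marcinkiewicz conditions for the extrapolation of periodic Fourier multipliers, with application to abstract evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

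\begin{abstract}
We determine how regular an operator-valued symbol must be for the boundedness of a periodic Fourier multiplier to pass from one function space to others. Kr\'ol and Sarnowski proved such an extrapolation under the Marcinkiewicz condition of order three. We show that, in general Banach spaces, the exact requirement is the condition of order one with a logarithmic Dini modulus of continuity for the first differences. For the Besov and Triebel--Lizorkin scales it is the Dini condition. In a given space $X$, order one alone suffices if and only if $X$ is $B$-convex. The extrapolation may start from an arbitrary Banach function space.

We apply these results to the periodic problem
\[
\partial P\partial u+B\partial u+Au+c\ast u=f ,
\]
and show that the same thresholds, imposed on $\hat c$, are sharp for its maximal regularity.
\end{abstract}

\maketitle

\section{Introduction}

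Let $A$, $B$, $P$ be closed operators on a Banach space $X$ and let $c$ be an operator-valued distribution on the circle $\T$. The solution operator of
\begin{equation}\label{aee}
\partial P\partial u+B\partial u+Au+c\ast u=f\qquad\text{in }\cD'(\T;X)\tag{AEE}
\end{equation}
is a Fourier multiplier whose symbol is as regular as $\hat c$. Every regularity hypothesis in a multiplier theorem thus becomes a restriction on the memory terms that can be treated.

This approach goes back to Amann \cite{Am97} and Weis \cite{We01} on the line, and to Arendt and Bu \cite{ArBu02,ArBu04} on the circle. Kr\'ol and Sarnowski \cite{KS}, following \cite{Kr22}, carried the periodic theory over to Banach function spaces. For arbitrary Banach spaces they proved two results \cite[Theorems 5.3 and 5.5]{KS}. The Marcinkiewicz condition $\m^2$ of order two gives boundedness on generalized Besov and Triebel--Lizorkin spaces. Under the condition $\m^3$, boundedness on one $L^p$ extrapolates to every Banach function space $\Phi$ such that the maximal operator is bounded on $\Phi$ and $\Phi'$. Their main result on \eqref{aee}, \cite[Theorem 6.5]{KS}, imposes the corresponding conditions on $\hat c$.

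Several weaker sufficient conditions are known. On classical Besov spaces order one suffices under nontrivial Fourier type \cite{ArBu04,ArBaBu04}, and fractional conditions were introduced in \cite{GiWe03,Hy04}. On the line, $L^p$-extrapolation under Fourier type is treated in \cite{RoVe17}, and weighted estimates under such assumptions are due to Fackler, Hyt\"onen and Lindemulder \cite{FHL}. Deng, Lorist and Veraar \cite{DLV} recently treated symbols of bounded $s$-variation in subclasses of UMD spaces. It is natural to ask whether order one suffices for extrapolation in every Banach space and, if not, what does.

We answer both questions. Let $\m^{1,\omega}$ be the class of symbols of order one whose first differences have the scale invariant modulus of continuity $\omega$. We prove the following (Theorems \ref{besov}, \ref{extra} and \ref{sharp}).
\begin{itemize}
\item $\m^{1,\omega}$ suffices for extrapolation in all Banach spaces if and only if $\int_0^1\omega(t)\log(1/t)\ud t/t<\infty$.
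\item $\m^{1,\omega}$ suffices for the Besov and Triebel--Lizorkin scales in all Banach spaces if and only if $\int_0^1\omega(t)\ud t/t<\infty$.
\item For either purpose, $\m^1$ suffices in a given space $X$ if and only if $X$ is $B$-convex.
\item The variational Marcinkiewicz condition suffices for $L^p$-extrapolation in $X$ if and only if $X$ is isomorphic to a Hilbert space.
\end{itemize}
When extrapolation fails, there is a symbol that is a multiplier on $L^2$ and on no other $L^p$. When it holds under $\m^{1,\omega}$ or $\m^1$, the initial space $L^p$ can be replaced by any Banach function space. Theorems \ref{mr} and \ref{mrsharp} give the same Dini and $B$-convexity thresholds for \eqref{aee}.

We comment on the proofs. If one starts from $L^p$, the sufficiency statements are periodic variants of the results quoted above and of vector-valued Calder\'on--Zygmund theory \cite{RRT}. The contributions of this paper are the converse statements, the arbitrary initial space, and the consequences for \eqref{aee}. They rest on two transference arguments. One averages a Lozanovskii factorization over translations. The other converts an irregular scalar multiplier into a regular operator-valued one. The scalar input is a sequence of signs placed along an arithmetic progression, a familiar source of $p$-dependence; compare the rough singular integrals in \cite{GHR,Bh23}.

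Sections \ref{s2} and \ref{s3} are preparatory. Section \ref{s4} contains the transference arguments, Section \ref{s5} the multiplier theorems, and Sections \ref{s6} and \ref{s7} the applications.

\section{Auxiliary results}\label{s2}

\subsection{Function spaces}
All Banach spaces are complex and nonzero. The circle $\T=\R/2\pi\ZZ$ carries its normalized measure. We write $|J|$ for the measure of an arc, $|t|$ for the distance from $t$ to $2\pi\ZZ$, and $e_k(t)=e^{ikt}$. A polynomially bounded symbol $m:\ZZ\to\cL(X,Y)$ acts on periodic distributions by $T_mf=\sum_ke_k\otimes m(k)\hat f(k)$.

Banach function spaces are understood as in \cite{BeSh88}. Such a space $\Phi$ has the Fatou property, $L^\infty\hookrightarrow\Phi\hookrightarrow L^1$, and $\Phi''=\Phi$, where $\Phi'$ is the associate space. Let $M$ be the maximal operator over arcs and $M_\sigma f=(M|f|^\sigma)^{1/\sigma}$. For vector-valued $f$ these operators are applied to the norm of $f$. Let $\cL_M$ be the class of Banach function spaces on which $M$ is bounded.

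Fix a smooth $\psi$ with $\psi=1$ on $[-1,1]$ and support in $[-2,2]$. Put $\psi_0=\psi$ and $\psi_j=\psi(2^{-j}\cdot)-\psi(2^{1-j}\cdot)$ for $j\ge1$. The spaces $B^{s,q}_\Phi(X)$ and $F^{s,r}_\Phi(X)$ are defined by the norms
\[
\big\|\big(2^{js}\|T_{\psi_j}f\|_{\Phi(X)}\big)_j\big\|_{\ell^q},\qquad
\big\|\,\|(2^{js}|T_{\psi_j}f|_X)_j\|_{\ell^r}\big\|_\Phi .
\]
They are Banach spaces that contain the polynomials and embed in $\cD'(\T;X)$ \cite[Proposition 2.3]{KS}. The classes considered in \cite{KS} are
\begin{gather*}
\fF=\{\Phi:\ \Phi,\Phi'\in\cL_M\},\\
\fB=\{B^{s,q}_\Psi,\ F^{s,r}_\Phi:\ s\in\R,\ q\in[1,\infty],\ r\in(1,\infty),\ \Psi\in\cL_M,\ \Phi\in\fF\}.
\end{gather*}
We call $m$ an \emph{$\E$-multiplier} if $T_m$ maps $\E(X)$ boundedly into $\E(Y)$. Testing on $e_k\otimes x$ shows that $m$ is then bounded.

Suppose that $h$ has spectrum in $\{2^{j-2}\le|k|\le2^{j+3}\}$. Then $T_{\psi_i}h=0$ for $|i-j|>4$. Hence, for $\E=B^{s,q}_\Phi$ or $F^{s,r}_\Phi$,
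\begin{equation}\label{block}
2^{js}\|h\|_{\Phi(X)}\lesssim\|h\|_{\E(X)}\lesssim2^{js}\|h\|_{L^\infty(X)} .
\end{equation}

\subsection{Preliminary results on the maximal operator}
The next two lemmas are standard; see \cite{CMP,LePe07} for the first and \cite{St93} for the ideas in the second.

\begin{lemma}\label{max}
If $\Psi\in\cL_M$, then $M_\sigma$ is bounded on $\Psi$ for some $\sigma>1$. If $\Phi\in\fF$ and $1<r<\infty$, then $(f_j)\mapsto(M_\sigma f_j)$ is bounded on $\Phi(\ell^r)$ for some $\sigma>1$.
\end{lemma}

\begin{proof}
Put $\cR f=\sum_{n\ge0}(2\|M\|)^{-n}M^n|f|$. Then $|f|\le\cR f$, $\|\cR f\|\le2\|f\|$ and $M\cR f\le2\|M\|\cR f$. The reverse H\"older inequality for $A_1$ weights gives $M_\sigma f\le M_\sigma\cR f\lesssim\cR f$, with $\sigma>1$ depending only on $\|M\|$.

The same argument works coordinatewise in $\Phi(\ell^r)$ once $M$ is bounded there. To check this, let $g=\|(f_j)\|_{\ell^r}$ and $0\le h\in\Phi'$ be nonzero, and let $\cR,\cR'$ be the above operators for $\Phi,\Phi'$. The weight $w=(\cR g)^{1-r}\cR'h$ is in $A_r$ with a uniformly bounded constant. By the inequalities of H\"older and Muckenhoupt,
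\[
\int\|(Mf_j)\|_{\ell^r}h\lesssim\Big(\int g^rw\Big)^{1/r}\Big(\int\cR g\,\cR'h\Big)^{1/r'}\le4\|g\|_\Phi\|h\|_{\Phi'} .\qedhere
\]
\end{proof}

A \emph{step function} is a function that is constant on the dyadic arcs of some generation.

\begin{lemma}\label{atoms}
Every $X$-valued step function $f$ is a finite sum of step functions $f_\alpha$ with the following properties. Each $f_\alpha$ is supported in a dyadic arc $Q_\alpha$, has mean zero unless $Q_\alpha=\T$, and satisfies $|f_\alpha|\le\lambda_\alpha$, where $\sum_\alpha\lambda_\alpha1_{Q_\alpha}\le16Mf$.
\end{lemma}

\begin{proof}
Let $f\neq0$ and let $n_0$ be the least integer with $\int|f|\le2^{n_0}$. For $n\ge n_0$ consider the maximal dyadic arcs on which the mean of $|f|$ exceeds $2^n$. Let $\Omega_n$ be their union, and obtain $f^{(n)}$ by replacing $f$ with its mean on each of them. Then $|f^{(n)}|\le2^{n+1}$, and $f^{(n)}=f$ for large $n$. The difference $f^{(n+1)}-f^{(n)}$ vanishes off $\Omega_n$, has mean zero on each of these arcs, and is bounded by $6\cdot2^n$. Take for the $f_\alpha$ its restrictions to these arcs, together with $f^{(n_0)}$. Finally, $2^{n_0+1}\le4Mf$ and $\sum_n2^n1_{\Omega_n}\le2Mf$.
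\end{proof}

\subsection{Geometry of Banach spaces}\label{geo}
We refer to \cite[Chapter 7]{HNVW} for the following facts. A space is $B$-convex if and only if it has nontrivial type, if and only if its dual is $B$-convex. If $X$ is not $B$-convex, then for every $n$ there is $\iota:\ell^1_n\to X$ with $|z|\le|\iota z|\le2|z|$.

Applying this to $X^*$ and taking adjoints, we also get $S:X\to\ell^\infty_n$ with $\|S\|\le2$ such that every $z$ has a preimage of norm at most $2|z|$. For $\eta>0$, every continuous $f:\T\to\ell^\infty_n$ then has a measurable lifting $\tilde f$ with $S\tilde f=f$ and $|\tilde f|\le2|f|+\eta$. Indeed, lift a close step approximation pointwise, and lift the remainder by a linear right inverse of $S$.

By Bourgain's theorem \cite{Bo88}, a $B$-convex space $Y$ has nontrivial Fourier type: there is $\tau\in(1,2]$ such that
\begin{equation}\label{HY}
\Big\|\sum_ke_k\otimes y_k\Big\|_{L^{\sigma'}(Y)}\lesssim\Big(\sum_k|y_k|^\sigma\Big)^{1/\sigma}\qquad(1\le\sigma\le\tau).
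\end{equation}

\section{Fourier multipliers}\label{s3}

\subsection{The multiplier conditions}
Put $\Delta m(k)=m(k+1)-m(k)$. The class $\m^\gamma$ consists of the symbols for which $k^l\Delta^lm(k)$ is bounded for $0\le l\le\gamma$. The class $Var$ consists of the bounded symbols with $\sup_j\sum_{2^j\le|k|<2^{j+1}}\|\Delta m(k)\|<\infty$.

A \emph{modulus} is a concave nondecreasing function $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$ and $\omega(1)=1$. It satisfies
\begin{equation}\label{mod}
\min(1,t)\le\omega(t),\qquad\omega(\lambda t)\le\max(1,\lambda)\,\omega(t).
\end{equation}
We write $m\in\m^{1,\omega}$ if there is a constant $C$ such that $\|m(k)\|\le C$, $(1+|k|)\|\Delta m(k)\|\le C$, and
\[
\|\Delta m(k+h)-\Delta m(k)\|\le C|k|^{-1}\omega(|h|/|k|)\qquad(1\le|h|\le|k|/2).
\]
The least such $C$ is a complete norm $[m]_\omega$. We have $\m^3\subset\m^2\subset\m^{1,\omega}\subset\m^1$, and the modulus $\omega_0=1_{(0,\infty)}$ gives $\m^1$ itself. The two integral conditions of the introduction are equivalent to
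\[
\text{(D)}\quad\sum_{l\ge0}\omega(2^{-l})<\infty,\qquad\qquad\text{(LD)}\quad\sum_{l\ge0}l\,\omega(2^{-l})<\infty .
\]
Both hold for $\omega(t)=\min(1,t^\theta)$, $0<\theta\le1$, which corresponds to order $1+\theta$. If $\omega(t)\approx(\log(1/t))^{-\gamma}$ near zero, then (D) means $\gamma>1$ and (LD) means $\gamma>2$.

\subsection{The kernel estimates}
Put $K_j=\sum_k\psi_j(k)m(k)e_k$. Partition $\T$ into the sets $\Gamma_{j,0}=\{|t|\le2^{-j}\}$ and $\Gamma_{j,l}=\{2^{l-j-1}<|t|\le2^{l-j}\}$, $l\ge1$.

\begin{lemma}\label{kernel}
Let $m\in\m^{1,\omega}(\ZZ;\cL(X,Y))$, $\sigma>1$, and let $K$ be $K_j$ or $2^{-j}K_j'$. Then, uniformly in $j,l\ge0$, $x\in X$, $y\in\T$ and $G\ge0$,
\begin{equation}\label{K}
\int_{\Gamma_{j,l}}|K(t)x|\,G(y\pm t)\ud t\lesssim\alpha_l\,|x|\,M_\sigma G(y),
\end{equation}
with $\alpha_l=\omega(2^{-l})$. If $Y$ is $B$-convex, then \eqref{K} also holds with $\alpha_l=2^{-\delta l}$ for some $\delta=\delta(\sigma,Y)>0$. The same is true of $K(t)^*$, with $X$ in the role of $Y$.
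\end{lemma}

\begin{proof}
The coefficients of $K$ are $\eta(k)m(k)$, where $\eta$ is supported in the support of $\psi_j$ and $\|\eta^{(n)}\|_\infty\lesssim2^{-jn}$ for $n\le2$. Thus $\|K(t)\|\lesssim2^j$, which settles $l=0$. Put
\[
d(k)=\Delta(\eta m)(k)=\eta(k+1)\Delta m(k)+\Delta\eta(k)\,m(k).
\]
This sequence has $O(2^j)$ nonzero terms, and
\[
\|d(k)\|\lesssim2^{-j},\qquad\|d(k+h)-d(k)\|\lesssim2^{-j}\omega(2^{-j}|h|).
\]
For $|h|\ge2^{j-5}$ the second bound follows from the first. For $1\le|h|<2^{j-5}$ only $2^{j-2}\le|k|\le2^{j+2}$ matters, and it follows from the product rule and \eqref{mod}.

Let $D(t)=\sum_kd(k)e^{ikt}=(e^{-it}-1)K(t)$. Then
\[
(e^{-iht}-1)D(t)=\sum_k(d(k+h)-d(k))e^{ikt}.
\]
For $h=\lceil1/|t|\rceil$ we have $1\le h|t|\le1+\pi$, so $|e^{-iht}-1|\gtrsim1$. Hence $\|K(t)\|\lesssim|t|^{-1}\omega(2^{-j}/|t|)$, which gives the first assertion.

If $Y$ is $B$-convex, we may decrease $\sigma$ so that \eqref{HY} holds. Then $\|D(\cdot)x\|_{L^{\sigma'}(Y)}\lesssim2^{-j/\sigma'}|x|$. By H\"older's inequality, the left side of \eqref{K} is at most a constant times
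\[
2^{j-l}\,2^{-j/\sigma'}\,2^{(l-j)/\sigma}|x|M_\sigma G(y)=2^{-l/\sigma'}|x|M_\sigma G(y).
\]
The last assertion follows by considering the symbol $m(k)^*$.
\end{proof}

\section{Transference results}\label{s4}

\subsection{From a function space to pairs of arcs}
For $Y$-valued $h$ and $Y^*$-valued $g$ put $\langle h,g\rangle=\int\langle h(t),g(t)\rangle\ud t$. We use Lozanovskii's theorem \cite{Lo69} in the following form: every $0\le h\in L^1$ is a product $uv$ with $u,v\ge0$, $\|u\|_\Psi\le1$ and $\|v\|_{\Psi'}\le2\|h\|_1$.

\begin{lemma}\label{arcs}
Let $\Psi$ be any Banach function space and let $T=T_m$ be bounded from $\Psi(X)$ to $\Psi(Y)$. Let $f$ and $g$ be simple functions with values in the unit balls of $X$ and $Y^*$, supported in arcs $J$ and $J'$ with $|J|=|J'|$. Then $|\langle Tf,g\rangle|\le48\|T\|\,|J|$.
\end{lemma}

\begin{proof}
Choose an integer $N$ with $|J|\le1/N\le2|J|$ and divide $\T$ into equal arcs $I_1,\dots,I_N$. Factorizing each $1_{I_n}$ gives a function $u>0$ with $\|u1_{I_n}\|_\Psi\le1$ and $\|u^{-1}1_{I_n}\|_{\Psi'}\le2/N$ for all $n$.

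Define $\beta$ by $e^\beta=(u+\delta)/(1+\delta u)$, with $\delta>0$ small. Then $\beta$ is bounded, $e^\beta\le u+\delta$ and $e^{-\beta}\le u^{-1}+\delta$. Every arc $I$ of measure $|J|$ is covered by two of the $I_n$. So, for small $\delta$,
\begin{equation}\label{loz}
\|e^\beta1_I\|_\Psi\le4,\qquad\|e^{-\beta}1_I\|_{\Psi'}\le12|J|\qquad\text{for all such }I.
\end{equation}

Let $\cC$ be the set of bounded real measurable functions $\gamma$ such that
\begin{equation}\label{conj}
|\langle T(e^\gamma\phi f),e^{-\gamma}\phi'g\rangle|\le48\|T\|\,|J|
\end{equation}
for all scalar measurable $\phi,\phi'$ bounded by $1$. Since $T$ commutes with translations, \eqref{loz} shows that $\cC$ contains every translate of $\beta$.

As $f$ and $g$ are simple, the form in \eqref{conj} is a finite sum of scalar forms with bounded symbols $\langle m(k)x,y^*\rangle$. Each of these is continuous on $L^2\times L^2$. It follows that $\cC$ is closed under $L^2$-limits of uniformly bounded sequences. It also follows that the form is an entire function of $z$ when $\gamma=(1-z)\gamma_0+z\gamma_1$, bounded on $0\le\operatorname{Re}z\le1$. The factors $e^{\pm i\operatorname{Im}\gamma}$ can be absorbed in $\phi,\phi'$, so the three lines theorem shows that $\cC$ is convex.

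Therefore $\cC$ contains the averages $n^{-1}\sum_{\nu=1}^n\beta(\cdot+2\pi\nu/n)$. They converge boundedly in $L^2$ to the constant $\int\beta$. For constant $\gamma$ and $\phi=\phi'=1$, \eqref{conj} is the assertion.
\end{proof}

\subsection{From scalar to operator-valued symbols}
Let $I\subset\ZZ$ be finite and let $\mu$ be a finitely supported scalar sequence. On $\C^I$ put $\mu^I(k)=\diag(\mu(k-r))_{r\in I}$ and $U_t=\diag(e^{irt})_{r\in I}$. Comparing Fourier coefficients gives, for $v\in\C^I$ and a scalar polynomial $g$,
\begin{equation}\label{intertwine}
f(t)=g(t)U_tv\quad\Longrightarrow\quad T_{\mu^I}f(t)=(T_\mu g)(t)\,U_tv .
\end{equation}

For $j\ge2$ let $I_j=[2^j,2^{j+1})\cap\ZZ$, and identify $x\in\C^{I_j}$ with the polynomial $p_x=\sum_rx_re_r$. Let $X_j$ and $Y_j$ be $\C^{I_j}$ with the norms
\[
|x|_{X_j}=2^{j/2}\|p_x\|_{L^1},\qquad|x|_{Y_j}=2^{-j/2}\|p_x\|_{L^\infty}.
\]
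Let $X^J$ be the $\ell^\infty$-sum of $X_2,\dots,X_J$ and $Y^J$ the $\ell^1$-sum of $Y_2,\dots,Y_J$. Let $\XX$ be the $\ell^2$-sum of all the $X^J$ and $Y^J$. It is separable and reflexive. A symbol with values in $\cL(X^J,Y^J)$ extends by zero to one with values in $\cL(\XX)$, with the same norms.

Fix a smooth $\varphi$ supported in $(-1,1)$ with $0\le\varphi\le\varphi(0)=1$.

\begin{lemma}\label{encode}
Let $\omega$ be a modulus and $\cJ$ a finite set of integers $j\ge2$. For $j\in\cJ$ let
\[
\mu_j(k)=\sum_{i=0}^{j-2}c_{ij}\,\varphi\big(2^{-i}(k-\theta_{ij})\big),\qquad|c_{ij}|\le\omega(2^{i-j}),\quad\theta_{ij}\in\ZZ,
\]
be supported in $[-2^{j-1},2^{j-1}]$. Then there is $m:\ZZ\to\cL(\XX)$, supported in $\bigcup_{j\in\cJ}[2^{j-1},2^{j+2}]$, such that:
\begin{itemize}
\item[(i)] $[m]_\omega\le C$, where $C$ depends only on $\varphi$;
\item[(ii)] $\|T_m\|_{\cL(L^2(\XX))}\le\sum_j\|\mu_j\|_\infty$;
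\item[(iii)] for every scalar polynomial $g$ there is a polynomial $f$, with spectrum in $\bigcup_j(I_j+\operatorname{supp}\hat g)$, such that $|f|=|g|$ and $|T_mf|=\frac12\sum_j|T_{\mu_j}g|$ on $\T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m_j=\mu_j^{I_j}:\ZZ\to\cL(X_j,Y_j)$, and let $m=\bigoplus_{j\in\cJ}m_j$ act from $X^J$ to $Y^J$, where $J=\max\cJ$. Write $N=2^j$.

(i) For a finitely supported sequence $d$ put $\check d=\sum_nd(n)e_n$. The operator $d^{I_j}(k)$ convolves $p_x$ with $s\mapsto e^{iks}\check d(-s)$. Hence
\begin{equation}\label{diag}
\|d^{I_j}(k)\|_{\cL(X_j,Y_j)}\le N^{-1}\|\check d\|_\infty .
\end{equation}
Poisson summation gives $|\check\mu_j(s)|\lesssim\sum_{i\le j-2}\omega(2^{i-j})2^i(1+2^i|s|)^{-3}$. Thus $\|\check\mu_j\|_\infty\lesssim N$. Using \eqref{mod} with $\lambda=2^i|s|$, we also get
\[
|s|\,|\check\mu_j(s)|\lesssim\omega\Big(\frac1{N|s|}\Big)\sum_i\frac{2^i|s|}{(1+2^i|s|)^2}\lesssim\omega\Big(\frac1{N|s|}\Big).
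\]
By \eqref{mod} again, $\min(1,|h||s|)\,\omega(1/(N|s|))\le\omega(|h|/N)$. Now apply \eqref{diag} to $d=\mu_j$, $d=\Delta\mu_j$ and $d=\Delta\mu_j(\cdot+h)-\Delta\mu_j$. This yields
\[
\|m_j(k)\|\lesssim1,\quad\|\Delta m_j(k)\|\lesssim N^{-1},\quad\|\Delta m_j(k+h)-\Delta m_j(k)\|\lesssim N^{-1}\omega(|h|/N).
\]
The symbol $m_j$ is supported in $[2^{j-1},2^{j+2}]$. So, for a given $k$, only boundedly many $j$ contribute to the definition of $[m]_\omega$, and $2^j\approx k$ for them. This proves (i).

(ii) Since $|I_j|=N$, we have $|x|_{Y_j}\le|x|_{\ell^2}\le|x|_{X_j}$. By Plancherel's theorem, $T_{m_j}$ has norm at most $\|\mu_j\|_\infty$ from $L^2(X_j)$ to $L^2(Y_j)$. Sum over $j$.

(iii) Define $v_j$ by $p_{v_j}=N^{-1/2}e_{3N/2}\sum_{|r|<N/2}(1-2|r|/N)e_r$. The sum is a Fej\'er kernel, so $|v_j|_{X_j}=1$ and $|v_j|_{Y_j}=\frac12$. The $U_t$ are isometries for both norms. Take $f(t)=g(t)(U_tv_j)_{j\in\cJ}$ and use \eqref{intertwine}.
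\end{proof}

\section{The boundedness results}\label{s5}

\subsection{Multipliers on Besov and Triebel--Lizorkin spaces}

\begin{theorem}\label{besov}
Let $X,Y$ be Banach spaces and $\omega$ a modulus.
\begin{itemize}
\item[(i)] Let $m:\ZZ\to\cL(X,Y)$. Assume that $m\in\m^{1,\omega}$ and \emph{(D)} holds, or that $m\in\m^1$ and $X$ is $B$-convex. Then $m$ is an $\E$-multiplier for every $\E\in\fB$.
\item[(ii)] If \emph{(D)} fails, some $m\in\m^{1,\omega}(\ZZ;\cL(\XX))$ is an $\E$-multiplier for no $\E\in\fB$.
\item[(iii)] If $X$ is not $B$-convex, then for all $s,q$ some $m\in\m^1(\ZZ;\cL(X,Y))$ is not a $B^{s,q}_{L^\infty}$-multiplier.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\sigma>1$. Pair $K_j\ast h(y)$ with a unit vector of $Y^*$, apply Lemma \ref{kernel} to $K_j^*$, and sum over $l$. This gives $|K_j\ast h|\lesssim M_\sigma h$, uniformly in $j$. Therefore
\[
|T_{\psi_j}T_mf|=\Big|\sum_{|i-j|\le1}K_i\ast T_{\psi_j}f\Big|\lesssim M_\sigma(T_{\psi_j}f),
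\]
and Lemma \ref{max} applies.

(ii) For $j=4,8,12,\dots$ apply Lemma \ref{encode} with $\cJ=\{j\}$ and $\mu_j=\sum_{i=0}^{j-2}\omega(2^{i-j})\varphi(2^{-i}\cdot)$. The resulting symbols live on disjoint dyadic ranges, so their sum $m$ is in $\m^{1,\omega}$. Taking $g=1$, we get $f_j$ with spectrum in $I_j$ such that
\[
|f_j|=1,\qquad|T_mf_j|=\tfrac12\mu_j(0)=\tfrac12\sum_{l=2}^j\omega(2^{-l})\to\infty .
\]
Now use \eqref{block}.

(iii) Let $N=2^j$, $j\ge3$. Take $S:X\to\ell^\infty(I_j)$ as in Subsection \ref{geo} and a unit vector $y_0\in Y$. The symbols
\[
m_j(k)x=N^{-1}\sum_{r\in I_j}1_{[0,N)}(k-r)(Sx)_r\,y_0
\]
are supported in $[N,3N)$ and satisfy $\|m_j(k)\|\le2$ and $\|\Delta m_j(k)\|\le4/N$. So they are bounded in $\m^1$.

The polynomials $g=\sum_{0<|n|<N/2}e_n/n$ are uniformly bounded. Lift $f=(e_rg)_{r\in I_j}$ to $X$, and apply to the lifting the multiplier $\psi(2^{-j-2}\cdot)-\psi(2^{2-j}\cdot)$, which equals $1$ on the spectrum of $f$. We obtain $h$ with $Sh=f$, $\|h\|_\infty\lesssim1$, and spectrum as in \eqref{block}. Since
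\[
|T_{m_j}h(0)|=\sum_{0<n<N/2}1/n\gtrsim j,
\]
the norms of $T_{m_j}$ on $B^{s,q}_{L^\infty}$ are unbounded. The closed graph theorem, applied to $m\mapsto T_m$, completes the proof.
\end{proof}

\subsection{Multipliers on general Banach function spaces}

\begin{theorem}\label{extra}
Let $m:\ZZ\to\cL(X,Y)$. Assume that $m\in\m^{1,\omega}$ and \emph{(LD)} holds, or that $m\in\m^1$ and $X,Y$ are $B$-convex. If $m$ is a $\Psi$-multiplier for some Banach function space $\Psi$, then it is an $\E$-multiplier for every $\E\in\fF\cup\fB$.
\end{theorem}

\begin{proof}
Theorem \ref{besov} covers $\fB$. Let $\Phi\in\fF$ and choose $\sigma>1$ so that $M_\sigma$ is bounded on $\Phi$ and $\Phi'$. Under either hypothesis, \eqref{K} holds for $K$ and $K^*$ with $\sum_l(l+1)\alpha_l<\infty$. Put
\[
T_nf=T_{\psi(2^{-n}\cdot)}T_mf=\sum_{j\le n}K_j\ast f.
\]
No constant below depends on $n$.

\emph{Step 1: local and off-diagonal bounds.} The operator $T_{\psi(2^{-n}\cdot)}$ is a convolution with a kernel of uniformly bounded $L^1$-norm. Applying Lemma \ref{arcs} to the translates of $g$, we get
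\begin{equation}\label{test}
|\langle T_nf,g\rangle|\lesssim|Q|\,\|f\|_\infty\|g\|_\infty
\end{equation}
for step functions $f,g$ supported in dyadic arcs $Q,Q'$ of equal measure.

Let $3Q$ be the union of $Q$ and its neighbours of the same generation. We claim that if $h$ is supported in $Q$, $|h|\le1$ and $\int h=0$, then
\begin{equation}\label{off}
\int_{\T\setminus3Q}|T_nh|\,G\lesssim\int_QM_\sigma G\qquad(G\ge0).
\end{equation}
If $2^j|Q|\ge1$, then \eqref{K} gives
\[
\int_{\T\setminus3Q}|K_j\ast h|\,G\le\int_Q\int_{|t|\ge|Q|}|K_j(t)h(y)|G(y+t)\ud t\ud y\lesssim\sum_{l:\,2^l\ge2^j|Q|}\alpha_l\int_QM_\sigma G.
\]
On summing over these $j$, each $\alpha_l$ occurs at most $l+1$ times. If $2^j|Q|<1$, write $K_j\ast h=K_j'\ast\tilde h$, where $\tilde h$ is the primitive of $h$ that is supported in $Q$. Since $|\tilde h|\le2\pi|Q|$, \eqref{K} gives $\int|K_j\ast h|\,G\lesssim2^j|Q|\int_QM_\sigma G$. This is summable over these $j$, and \eqref{off} follows. The adjoint of $T_n$, with kernel $\sum_{j\le n}K_j(-t)^*$, satisfies \eqref{off} for the same reason.

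\emph{Step 2: a bilinear estimate.} Let $f$ and $g$ be step functions with values in $X$ and $Y^*$. Decompose $f=\sum f_\alpha$ and $g=\sum g_\beta$ by Lemma \ref{atoms}, with arcs $Q_\alpha,R_\beta$ and bounds $\lambda_\alpha,\kappa_\beta$. Put $F=\sum\lambda_\alpha1_{Q_\alpha}$ and $G=\sum\kappa_\beta1_{R_\beta}$.

Fix $\alpha$. Let $g^\alpha$ and $G^\alpha$ be the parts of the sums defining $g$ and $G$ in which $|R_\beta|\ge|Q_\alpha|$. Then $|g^\alpha|\le G^\alpha\le G$, and $G^\alpha$ is constant on each dyadic arc of measure $|Q_\alpha|$. Use \eqref{test} on the at most three such arcs in $3Q_\alpha$, and \eqref{off} on the complement, which is empty if $Q_\alpha=\T$. This gives
\[
|\langle T_nf_\alpha,g^\alpha\rangle|\lesssim\lambda_\alpha\int_{3Q_\alpha}G+\lambda_\alpha\int_{Q_\alpha}M_\sigma G\lesssim\lambda_\alpha\int_{Q_\alpha}M_\sigma G .
\]
Sum over $\alpha$, and treat the pairs with $|R_\beta|<|Q_\alpha|$ symmetrically, using the adjoint. Since $F\le16Mf$ and $G\le16Mg$,
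\begin{equation}\label{bil}
|\langle T_nf,g\rangle|\lesssim\int F\,M_\sigma G+\int G\,M_\sigma F\lesssim\|f\|_{\Phi(X)}\|g\|_{\Phi'(Y^*)} .
\end{equation}

\emph{Step 3: passage to the limit.} The dyadic conditional expectations of a function converge to it in $L^1$ and are dominated by its maximal function. As $T_n$ has a bounded kernel, \eqref{bil} extends to all $f\in\Phi(X)$ and $g\in\Phi'(Y^*)$. So the $T_n$ are uniformly bounded from $\Phi(X)$ to $\Phi(Y)$.

This applies in particular to $L^\sigma\in\fF$. By the density of polynomials, $m$ is an $L^\sigma$-multiplier, and $T_nf\to T_mf$ in $L^\sigma(Y)$ for $f\in L^\sigma(X)$. Finally, $\Phi\subset L^\sigma$, because $\|f\|_\sigma\le M_\sigma f$ everywhere. Passing to an almost everywhere convergent subsequence and using the Fatou property, we obtain $\|T_mf\|_{\Phi(Y)}\lesssim\|f\|_{\Phi(X)}$.
\end{proof}

\begin{remark}
The class $\fF$ cannot be enlarged. The symbol $m(k)=(\exp(-4^{-j}k^2))_{j\ge0}\in\cL(\C,\ell^\infty)$ lies in every $\m^\gamma$, and $|T_mf|\approx Mf$ for $f\ge0$. So it is an $L^2$-multiplier, and it is a $\Phi$-multiplier only if $\Phi\in\cL_M$. By duality, the same sequences, viewed in $\cL(\ell^1,\C)$, define an $L^2$-multiplier that is a $\Phi$-multiplier only if $\Phi'\in\cL_M$.
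\end{remark}

Call a symbol \emph{exceptional} if it is an $L^2$-multiplier but is not an $L^p$-multiplier for any $p\in(1,\infty)\setminus\{2\}$.

\begin{theorem}\label{sharp}
The following assertions hold.
\begin{itemize}
\item[(i)] If a modulus $\omega$ fails \emph{(LD)}, then $\m^{1,\omega}(\ZZ;\cL(\XX))$ contains an exceptional symbol.
\item[(ii)] If neither $X$ nor $Y$ is $B$-convex, there is an exceptional $m:\ZZ\to\cL(X,Y)$ with $\|m(k)\|=O(1/|k|)$. In particular, $m\in\m^1$.
\item[(iii)] If $X$ is not isomorphic to a Hilbert space, then $Var(\ZZ;\cL(X))$ contains an exceptional symbol.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\cZ$ be the Banach space of $L^2$-multipliers in the class under consideration, with the sum of the two natural norms. It suffices to show, for each fixed $p\ne2$, that the $L^p$-norm of $T_m$ is unbounded on the unit ball of $\cZ$. Indeed, this norm is a supremum of continuous seminorms $m\mapsto\|T_mf\|_p$, with $f$ a polynomial. So the $L^p$-multipliers then form a meagre subset of $\cZ$. By Baire's theorem some $m\in\cZ$ avoids these sets for all $p=2\pm1/n$, $n\ge2$. By interpolation with $L^2$, it is exceptional.

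Fix $p\ne2$ and a large power of two $L$. Let $\varepsilon(0),\dots,\varepsilon(L-1)$ be the Rudin--Shapiro signs \cite{Ru59}, and let $\varepsilon=0$ elsewhere. Then $|\sum\varepsilon(k)e_k|\le\sqrt{2L}$, so this polynomial has $L^p$-norm comparable to $L^{1/2}$. The operator $T_\varepsilon$ interchanges it with $\sum_{0\le k<L}e_k$, whose $L^p$-norm is comparable to $L^{1-1/p}$. Hence one of the two polynomials, call it $H$, satisfies
\begin{equation}\label{RS}
\|T_\varepsilon H\|_p\ge c_pL^{|1/2-1/p|}\|H\|_p .
\end{equation}
In each case we construct a symbol of norm $O(1)$ in $\cZ$ whose $L^p$-norm is $\gtrsim L^{|1/2-1/p|}$.

(i) Let $\kappa\ge L$ be an integer and $n=\kappa L$. For $j\in\cJ=\{n+L,\dots,n+\kappa\}$ put
\[
\mu_j(k)=\sum_{b=0}^{\kappa-1}\omega(2^{bL-j})\sum_{\nu=0}^{L-1}\varepsilon(\nu)\,\varphi\big(2^{-(bL+\nu)}(k-2^n\nu)\big).
\]
Each $i=bL+\nu\in[0,n)$ occurs exactly once, and $\omega(2^{bL-j})\le\omega(2^{i-j})$. The support lies in $[-2^{n-1},L2^n]\subset[-2^{j-1},2^{j-1}]$. So Lemma \ref{encode} applies and gives a symbol $m$.

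The bumps belonging to different $\nu$ have disjoint supports. Hence, with $w_j=\sum_{b<\kappa}\omega(2^{bL-j})$,
\[
\|\mu_j\|_\infty=w_j,\qquad\mu_j(2^n\nu)=\varepsilon(\nu)w_j\quad(0\le\nu<L).
\]
For $g(t)=H(2^nt)$ we therefore have $T_{\mu_j}g(t)=w_j(T_\varepsilon H)(2^nt)$. Put $W=\sum_{j\in\cJ}w_j$. By Lemma \ref{encode} and \eqref{RS},
\[
[m]_\omega\le C,\qquad\|T_m\|_{\cL(L^2(\XX))}\le W,\qquad\|T_m\|_{\cL(L^p(\XX))}\ge\tfrac12c_pWL^{|1/2-1/p|}.
\]
As $\kappa\to\infty$,
\[
W=\sum_{d=L}^{\kappa}\sum_{b=1}^{\kappa}\omega(2^{-bL-d})\ \longrightarrow\ \sum_{l\ge L}\big(\lfloor l/L\rfloor-1\big)\omega(2^{-l})=\infty,
\]
because (LD) fails. Choose $\kappa$ with $W\ge1$. Then $m/W$ is the required symbol.

(ii) Choose $I=\{L,\dots,R\}$ so that $W=\sum_{r\in I}(Lr)^{-1}\ge1$. Put
\[
m_0(k)=\diag\Big(\frac{\varepsilon(k-r)}{Lr}\Big)_{r\in I}:\ \ell^\infty(I)\to\ell^1(I).
\]
At most $L$ entries are nonzero, and $0<k<r+L\le2r$ for them. Thus $\|m_0(k)\|\le2/k$ for $k>0$, and $m_0(k)=0$ otherwise. Plancherel's theorem in each coordinate bounds the $L^2$-norm of $T_{m_0}$ by $W$. For $f=(e_rH)_{r\in I}$, \eqref{intertwine} gives $|f|=|H|$ and $|T_{m_0}f|=W|T_\varepsilon H|$. Take $S:X\to\ell^\infty(I)$ and $\iota:\ell^1(I)\to Y$ as in Subsection \ref{geo}. Lifting $f$ shows that $W^{-1}\iota\,m_0(\cdot)S$ is the required symbol.

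(iii) By Kwapie\'n's theorem \cite{Kw72}, $X$ or $X^*$ fails to have type $2$. Suppose first that $X$ does. Let $z_j$ be independent random variables, uniformly distributed on the unit circle. Let $\tau_J$ be the best constant in
\[
\Big\|\sum_{j\le J}z_jx_j\Big\|_{L^2(X)}\le\tau_J\Big(\sum_{j\le J}|x_j|^2\Big)^{1/2}.
\]
Choose $J$ with $\tau_J\ge L$, and then unit vectors $x_j$ and scalars $c_j$ with $\sum|c_j|^2=1$ and $\|\sum z_jc_jx_j\|_{L^2(X)}\ge\tau_J/2$. For an integer $\Lambda\ge4L$ put
\[
m(k)=\tau_J^{-1}\sum_{j=1}^J\varepsilon(k-\Lambda^j)\,x_j\in\cL(\C,X).
\]
Its variation on each dyadic block is at most $2(L+1)/\tau_J\le4$.

As $\Lambda\to\infty$, the distribution of $(t,e_{\Lambda}(t),\dots,e_{\Lambda^J}(t))$ converges weakly to that of $(t,z_1,\dots,z_J)$, with $t$ independent of the $z_j$. This is checked on characters. If $\|f\|_2\le1$, then $T_mf=\tau_J^{-1}\sum e_{\Lambda^j}h_jx_j$, where the $h_j$ have spectrum in $[0,L)$ and $\sum\|h_j\|_2^2\le1$. Such tuples $(h_j)$ form a compact set independent of $\Lambda$. Hence the $L^2$-norm of $T_m$ is at most $2$ for large $\Lambda$.

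For $f=H\sum c_je_{\Lambda^j}$ we have $T_mf=\tau_J^{-1}(T_\varepsilon H)\sum c_je_{\Lambda^j}x_j$. For large $\Lambda$, the Kahane--Khintchine inequalities give $\|f\|_p\lesssim\|H\|_p$ and $\|T_mf\|_p\gtrsim\|T_\varepsilon H\|_p$. Composing $m$ with a functional of norm one gives the required $\cL(X)$-valued symbol.

If $X^*$ fails to have type $2$, perform the construction in $X^*$ with $p'$ in place of $p$. View the resulting symbol in $\cL(X,\C)\subset\cL(X)$ and use duality.
\end{proof}

Say that a class of symbols \emph{extrapolates in $X$} if each of its $\cL(X)$-valued $L^2$-multipliers is an $L^p$-multiplier for all $p\in(1,\infty)$. In a Hilbert space, every symbol in $Var$ is an $L^p$-multiplier by the operator-valued Marcinkiewicz theorem \cite{StWe07}. Together with Theorems \ref{extra} and \ref{sharp}, this gives the following characterizations.

\begin{corollary}
The class $\m^{1,\omega}$ extrapolates in every Banach space if and only if \emph{(LD)} holds. The class $\m^1$ extrapolates in $X$ if and only if $X$ is $B$-convex. The class $Var$ extrapolates in $X$ if and only if $X$ is isomorphic to a Hilbert space.
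\end{corollary}

We do not classify the pairs $(X,Y)$ in which exactly one space is $B$-convex. They do not arise for \eqref{aee}.

\section{Applications}\label{s6}

We use the setting of \cite[Section 6]{KS}. Let $Z\hookrightarrow X$ be a Banach space, $c\in\cD'(\T;\cL(Z,X))$ and $c\ast u=T_{\hat c}u$. Let $Y=D_A\cap D_B\cap D_P\cap Z$, where the domains carry their graph norms. A \emph{solution} of \eqref{aee} is a distribution $u$ with values in $D_A\cap Z$, with $\partial u$ taking values in $D_B\cap D_P$, that satisfies the equation.

The problem has \emph{$\E$-maximal regularity} if every $f\in\E(X)$ has a unique solution with
\[
u-\hat u(0)\in\E(Y),\qquad\partial P\partial u,\ B\partial u,\ Au,\ c\ast u\in\E(X).
\]
If, moreover, $\E\subset L^1$, then the problem is \emph{$\E$-well-posed} in the sense of \cite{KS} precisely when also $\partial u,P\partial u\in\E(X)$ for every such $f$. The solutions are then strong \cite[Lemma 6.4(i)]{KS}.

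Put $b(k)=-k^2P+ikB+A+\hat c(k)$. It is defined on $Y$ for $k\ne0$ and on $D_A\cap Z$ for $k=0$, and \eqref{aee} reads $b(k)\hat u(k)=\hat f(k)$. Testing on $e_k\otimes x$ shows that maximal regularity forces every $b(k)$ to be bijective. We assume this from now on. Then $Y$ is isomorphic to $X$, through $b(1)$. For $k\ne0$ put
\begin{gather*}
a(k)=b(k)^{-1}\in\cL(X,Y),\qquad a_0(k)=ikBa(k),\qquad a_1(k)=-k^2Pa(k),\\
a_2(k)=ika(k),\qquad a_3(k)=ikPa(k),
\end{gather*}
and let all five symbols vanish at $0$. The $a_i$ are viewed in $\cL(X)$.

The only possible solution is $u=T_af+b(0)^{-1}\hat f(0)$. The symbols $a_0,a_1,a_2,a_3$ produce $B\partial u$, $\partial P\partial u$, $\partial u$ and $P\partial u$. The term $Au$ is controlled by $a$, and $c\ast u$ by the equation. By the closed graph theorem,
\begin{equation}\label{red}
\E\text{-maximal regularity}\iff a,\ a_0,\ a_1\text{ are }\E\text{-multipliers}.
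\end{equation}
Well-posedness adds the same requirement on $a_2$ and $a_3$.

As in \cite{KS}, $\hat c\in\m^\gamma(a)$ means that $k^l\Delta^l\hat c(k)a(k+l)$ is bounded in $\cL(X)$ for $0\le l\le\gamma$. We write $\hat c\in\m^{1,\omega}(a)$ if $\hat c\in\m^1(a)$ and
\[
\|(\Delta\hat c(k+h)-\Delta\hat c(k))a(k)\|\lesssim|k|^{-1}\omega(|h|/|k|)\qquad(1\le|h|\le|k|/2).
\]
The resolvent condition is
\begin{equation}\label{res}
a\in\ell^\infty(\cL(X,Z)),\qquad a_0,a_1\in\ell^\infty(\cL(X)).\tag{R}
\end{equation}

\begin{lemma}\label{inv}
Assume \eqref{res} and $\hat c\in\m^{1,\omega}(a)$. Then $a,a_0,a_1,a_3\in\m^{1,\omega}$, and $a_2\in\m^{1,\omega}$ if it is bounded. Moreover, under \eqref{res}, $\m^1(a)=\m^{1,\omega_0}(a)$ and $\m^2(a)\subset\m^{1,\omega}(a)$ for every $\omega$.
\end{lemma}

\begin{proof}
At first we use only \eqref{res} and $\hat c\in\m^1(a)$. From $Aa(k)=I-a_0(k)-a_1(k)-\hat c(k)a(k)$ we see that $a$ is bounded in $\cL(X,Y)$. It remains to consider large $|k|$. Since $\Delta b(n)=-(2n+1)P+iB+\Delta\hat c(n)$,
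\[
b(n)a(n+1)=I-\Delta b(n)a(n+1)=I+O(1/|n|).
\]
For large $|n|$ its inverse $b(n+1)a(n)$ is $I+O(1/|n|)$ too.

Fix $k$ and put $\beta(n)=b(n)a(k)$ for $|n-k|\le|k|/2+2$. Both $\beta(n)$ and $\beta(n)^{-1}=b(k)a(n)$ are products of $O(|k|)$ such factors, so they are uniformly bounded. Since $a(k)=a(n)\beta(n)$, the factor $a(k)$ may be replaced by any such $a(n)$ in the conditions on $\hat c$. The last sentence of the lemma follows, by telescoping in the case of $\m^2(a)$.

Next, $\Delta\beta(n)=\Delta b(n)a(n+1)\beta(n+1)=O(1/|k|)$. For $1\le|h|\le|k|/2$,
\[
\Delta\beta(k+h)-\Delta\beta(k)=-2hPa(k)+(\Delta\hat c(k+h)-\Delta\hat c(k))a(k)
\]
is $O(|k|^{-1}\omega(|h|/|k|))$. The identity $\Delta(\beta^{-1})(n)=-\beta(n)^{-1}\Delta\beta(n)\beta(n+1)^{-1}$ transfers both bounds to $\beta^{-1}$. Each of the five symbols has the form $s(n)=(n/k)^\nu s(k)\beta(n)^{-1}$ with $\nu\in\{0,1,2\}$, and $a_3$ is bounded because $a_1$ is. The product rule finishes the proof.
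\end{proof}

\begin{theorem}\label{mr}
\emph{(a)} Assume that $\hat c\in\m^{1,\omega}(a)$ and \emph{(D)} holds, or that $\hat c\in\m^1(a)$ and $X$ is $B$-convex. Then the following are equivalent:
\begin{itemize}
\item[(i)] \eqref{aee} has $\E$-maximal regularity for every $\E\in\fB$;
\item[(ii)] \eqref{aee} has $\E$-maximal regularity for some $\E\in\fB$;
\item[(iii)] condition \eqref{res} holds.
\end{itemize}
If they hold and $a_2$ is bounded, the problem is $\E$-well-posed for every $\E\in\fB$ with $\E\subset L^1$.

\emph{(b)} Assume that $\hat c\in\m^{1,\omega}(a)$ and \emph{(LD)} holds, or that $\hat c\in\m^1(a)$ and $X$ is $B$-convex. If \eqref{aee} has $\Psi$-maximal regularity for some Banach function space $\Psi$, then it has $\E$-maximal regularity for every $\E\in\fF\cup\fB$. If it is also $\Psi$-well-posed, then it is $\E$-well-posed for every such $\E\subset L^1$.
\end{theorem}

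\begin{proof}
Multipliers are bounded, so by \eqref{red} maximal regularity in any of these spaces implies \eqref{res}. Given \eqref{res}, Lemma \ref{inv} places $a,a_0,a_1$ in $\m^{1,\omega}$, with $\omega=\omega_0$ in the $B$-convex case. In that case $Y$ is $B$-convex as well. Part (a) now follows from Theorem \ref{besov}(i) and \eqref{red}, and part (b) from Theorem \ref{extra} and \eqref{red}. For well-posedness, apply the same theorems to $a_2$ and $a_3$, which in (b) are $\Psi$-multipliers by assumption.
\end{proof}

\begin{remark}
Parts (a) and (b) strengthen the statements (a1) and (c) of \cite[Theorem 6.5]{KS}. Those require $\hat c\in\m^2(a)$ and, respectively, $\hat c\in\m^3(a)$ with $\Psi=L^p$. The joint condition holds whenever $\hat c\in\m^{1,\omega}(\ZZ;\cL(Z,X))$ and \eqref{res} holds. It also holds whenever $Z=X$, $k^{-1}\hat c(k)$ is in $\m^{1,\omega}$ and $a_2$ is bounded.
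\end{remark}

\section{A particular form of \eqref{aee}}\label{s7}

Theorem \ref{mr} is already sharp for $P=0$, $A=B=I$ and $Z=X$, that is, for
\begin{equation}\label{model}
\partial u+u+c\ast u=f .
\end{equation}

\begin{theorem}\label{mrsharp}
In each of the following cases there is a distribution $c$ for which all $b(k)$ are bijective, \eqref{res} holds, and the stated conclusion is true.
\begin{itemize}
\item[(i)] If $\omega$ fails \emph{(D)} and $X=\XX$: $\hat c\in\m^{1,\omega}(a)$, but \eqref{model} has $\E$-maximal regularity for no $\E\in\fB$.
\item[(ii)] If $\omega$ fails \emph{(LD)} and $X=\XX$: $\hat c\in\m^{1,\omega}(a)$, and for $1<p<\infty$ the problem \eqref{model} has $L^p$-maximal regularity exactly when $p=2$.
\item[(iii)] If $X$ is not $B$-convex and $s,q$ are given: $\hat c\in\m^1(a)$, but \eqref{model} does not have $B^{s,q}_{L^\infty}$-maximal regularity.
\item[(iv)] If $X$ is not $B$-convex: $\hat c$ is bounded, $\hat c\in\m^1(a)$, and for $1<p<\infty$ the problem \eqref{model} has $L^p$-maximal regularity exactly when $p=2$.
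\end{itemize}
\end{theorem}

\begin{proof}
Take $m$ from Theorem \ref{besov}(ii), Theorem \ref{sharp}(i), Theorem \ref{besov}(iii) and Theorem \ref{sharp}(ii), respectively. In the last two cases put $\omega=\omega_0$. Rescale so that $\|m(k)\|\le\frac12$ for all $k$. By the formula for the difference of inverses, $\tilde m=(I+m)^{-1}-I$ is in $\m^{1,\omega}$, and $\|\tilde m(k)\|\le2\|m(k)\|$.

Put $\hat c(k)=(1+ik)\tilde m(k)$, which is bounded in case (iv). Then
\[
b(k)^{-1}=(1+ik)^{-1}(I+m(k)),\qquad\Delta\hat c(k)=i\tilde m(k+1)+(1+ik)\Delta\tilde m(k).
\]
These formulas give \eqref{res} and $\hat c\in\m^{1,\omega}(a)$. They also show that \eqref{model} is equivalent to
\[
\partial u+u=f+T_mf .
\]
Hence $\E$-maximal regularity implies that $m$ is an $\E$-multiplier, which proves all the negative statements. Conversely, let $m$ be an $L^2$-multiplier and $f\in L^2(X)$. Since $(1+\partial)^{-1}$ is a convolution with an integrable function, $u\in L^2(X)$. Then $\partial u\in L^2(X)$ and $c\ast u=-T_mf\in L^2(X)$. So \eqref{model} has $L^2$-maximal regularity.
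\end{proof}

\end{document}
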